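\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\ML{\mathcal{ML}^{\max}_\Omega}
\def\lb{\lambda}
\def\dt{\delta}
\def\eps{\varepsilon}

\title[On the M.L.S. of arbitrary strictly convex billiard tables]{On the marked length spectrum of arbitrary strictly convex billiard tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every strictly convex $C^2$ domain and every rational rotation number, the maximal marked length spectrum determines the sum of the reciprocals of the Lyapunov exponents of the Aubry--Mather periodic orbits. In particular, it determines the eigenvalues whenever there is only one such orbit. No genericity is assumed. We also give conditions under which the exponents of several orbits can be recovered one by one, and we show that for general twist maps they cannot.
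\end{abstract}

\maketitle

\section{Introduction}

In a billiard, a point moves with unit speed inside a planar domain $\Omega$ and bounces off the boundary according to the law of reflection. If $\Omega$ is strictly convex, Birkhoff \cite{Bi} showed that there are periodic orbits of every rotation number $p/q\in(0,1/2]$, where $q$ counts the reflections and $p$ the turns around the boundary. The lengths of periodic orbits are tied to the Laplace spectrum through the wave trace \cite{AM}, and one would like to know how much of the dynamics they remember.

\begin{definition}
For integers $0<P<Q$, let $\ML(P/Q)$ be the largest perimeter of a closed billiard trajectory with $Q$ reflections and winding number $P$. This function is the \emph{maximal marked length spectrum}. If $p/q$ is in lowest terms, the orbits of length $\ML(p/q)$ and rotation number $p/q$ are called \emph{Aubry--Mather periodic orbits}.
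\end{definition}

One has $\ML(P/Q)=-Q\beta(P/Q)$, where $\beta$ is Mather's minimal average action. Reversing the direction of motion exchanges $P$ and $Q-P$.

Guillemin and Melrose \cite{GM} asked whether lengths and eigenvalues of periodic orbits form a complete set of invariants. Huang, Kaloshin and Sorrentino \cite{HKS} discovered that, for a generic $C^3$ table, the eigenvalues of the Aubry--Mather periodic orbits are already encoded in the lengths. They considered
\begin{equation}\label{RN}
R_N=N\,\ML\Big(\frac pq\Big)-\ML\Big(\frac{Np}{Nq-1}\Big)-B_{p/q},
\qquad B_{p/q}=\frac pq\,\beta'_+\Big(\frac pq\Big)-\beta\Big(\frac pq\Big),
\end{equation}
which tends to $0$, and recovered the eigenvalue from $\lim\frac1N\log|R_N|$. Their proof requires the orbit to be unique and hyperbolic, its invariant manifolds to cross transversally, and two further constants to be nonzero. These conditions fail for ellipses and for many symmetric tables. They asked whether the limit always exists and, if so, whether it determines the eigenvalue.

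Their method was later adapted to open dispersing billiards \cite{BDKL,DKL} and to Bunimovich stadia \cite{CKZ}, where hyperbolicity comes from the geometry. In a different line of work, going back to Aubry's study of the devil's staircase \cite{Au}, hyperbolicity is used to bound $\beta$ from above near a rational by its tangent plus an exponentially small term; see Schr\"oder \cite{Sc} and Shi and Xue \cite{SX}. Those bounds are one-sided and do not identify the exponent.

\subsection{Main result}

Let $f$ be the billiard map and let $O$ be an Aubry--Mather periodic orbit of rotation number $p/q$. The eigenvalues of $Df^q$ at $O$ are $\lb_O^{\pm1}$ with $0<\lb_O\le1$. We call $\chi_O=-\log\lb_O$ the \emph{exponent} of $O$, and set
\begin{equation}\label{chi}
\chi_{p/q}=\Big(\sum_O\frac1{\chi_O}\Big)^{-1},
\end{equation}
the sum being over all such orbits. The exponents are bounded, so $\chi_{p/q}=0$ exactly when one of the orbits is parabolic or there are infinitely many. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

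\begin{maintheorem}
Let $\Omega$ be any strictly convex domain with $C^2$ boundary, and let $p/q\in(0,1)$ be in lowest terms.
\begin{enumerate}
\item We have $R_N>0$ for large $N$, and
\[
\lim_{N\to\infty}\frac1N\log R_N=-\frac{\chi_{p/q}}p .
\]
In particular, if the Aubry--Mather periodic orbit $O$ is unique, the limit is $\frac1p\log\lb_O$, whether or not $O$ is hyperbolic.
\item If $\partial\Omega$ is $C^3$ and $\chi_{p/q}>0$, then $R_N\asymp\exp(-N\chi_{p/q}/p)$. If moreover $O$ is unique and $p=1$, then $\lb_O^{-N}R_N$ converges to a positive number.
\item If $\partial\Omega$ is analytic and $\chi_{p/q}=0$, then either every boundary point lies on an Aubry--Mather orbit of rotation number $p/q$ and $R_N\asymp N^{-1}$, or $R_N\asymp N^{-(m+1)/(m-1)}$ for an integer $m\geq2$.
\end{enumerate}
\end{maintheorem}

The curvature is allowed to vanish, and $C^2$ is the natural regularity for the eigenvalues to be defined. The leading term behind item (2) is computed in Theorem \ref{leading}, for any number of orbits and without transversality. Item (3) comes from an estimate valid for all $C^2$ tables, Corollary \ref{integral}.

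\begin{remark}
In the arXiv version of \cite{HKS} the limit is stated to be $\log\lb_O$ for all $p$. For $p>1$ the factor $1/p$ is needed. Indeed $q\cdot Np-p\,(Nq-1)=p$, so the longest orbit with these data makes $p$ heteroclinic excursions, separated by about $N/p$ periods each. This does not affect the conclusion of \cite{HKS} that $\lb_O$ can be recovered.
\end{remark}

\begin{remark}
The limit always exists, but by itself it does not determine the eigenvalue. The table with support function $1+\eps\cos4\theta$, $0<\eps<1/15$, has two longest chords. They are hyperbolic with the same eigenvalue $\lb$, since their length $2+2\eps$ exceeds twice the radius of curvature $1-15\eps$ at their ends. At $p/q=1/2$ the limit is $\frac12\log\lb$. An ellipse whose major axis has eigenvalue $\sqrt\lb$ gives the same limit.
\end{remark}

When there are $k>1$ orbits, one would like to recover each eigenvalue. There are always at least $k$ minimal heteroclinic orbits of rotation symbol $p/q+$ (see Section \ref{sec3}). Consider the following condition.
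\begin{itemize}
\item[(U)] The boundary is $C^3$, there are $k<\infty$ Aubry--Mather periodic orbits of rotation number $p/q$, all hyperbolic, and there are exactly $k$ minimal orbits of rotation symbol $p/q+$.
\end{itemize}

\begin{theorem}\label{separation}
\begin{enumerate}
\item Among tables which satisfy {\rm(U)} and whose $k$ eigenvalues are pairwise distinct, $\ML$ determines $k$ and all the eigenvalues.
\item Among tables which satisfy {\rm(U)} and whose $k$ heteroclinic orbits are transverse, $\ML$ determines $k$. If the eigenvalues are all equal, as when a symmetry permutes the orbits, their common value is $\exp(-k\chi_{p/q})$.
\end{enumerate}
\end{theorem}

The proofs use only the variational structure, so they apply to exact twist maps as well. In that class, $\chi_{p/q}$ is in general all that $\beta$ knows about the exponents.

\begin{theorem}\label{optimal}
\begin{enumerate}
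\item Fix $p/q$ and two finite lists of positive numbers with the same sum of reciprocals. For every small $\tau>0$ there are two analytic exact twist maps with the same $\beta$-function on $\R$, whose Aubry--Mather orbits of rotation number $p/q$ have as exponents $\tau$ times the first list and $\tau$ times the second list, respectively.
\item Let $g$ be generated by $\frac12(x'-x)^2+V(x)$, with $V$ smooth, $1$-periodic and $|V''|<2$. There is an exact twist map with the same $\beta$-function which, for each Aubry--Mather periodic orbit of $g$ with eigenvalue $\lb$, has instead two such orbits with eigenvalue $\lb^2$.
\end{enumerate}
\end{theorem}

We do not know whether two \emph{billiard} tables with the same $\ML$ can have different lists of exponents. Theorem \ref{optimal} shows that ruling this out would require more than the twist property.

\medskip
\noindent{\bf Organization of the article.}
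Sections \ref{sec2} and \ref{sec3} contain background and reduce the problem to a sequence $\dt_n$ of length increments. In Section \ref{sec4} we compare $\dt_n$ with Peierls' barrier, and in Section \ref{sec5} we deduce the decay rates in the Main Theorem. Section \ref{sec6} computes the leading term. Theorems \ref{separation} and \ref{optimal} are proved in Sections \ref{sec7} and \ref{sec8}. The main steps are the following.
\begin{itemize}
\item Insert $q$ vertices into a long maximal polygon, or delete $q$ vertices from it.
\item Deduce that its distance to \emph{each} Aubry--Mather periodic orbit is of order $\sqrt{\dt_n}$.
\item Conclude that it follows $O$ for about $\log(1/\dt_n)/\chi_O$ periods. These times add up to $n$.
\end{itemize}
The cutting and pasting is in the tradition of Aubry and Le Daeron \cite{AL} and Mather \cite{Ma}. In Section \ref{sec6} we use the idea of \cite{HKS} of comparing a long orbit with the invariant manifolds in linearizing coordinates.

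\section{The billiard map}\label{sec2}

Rescale so that $\partial\Omega$ has length $1$, and let $\gamma$ be an arclength parametrization. The generating function is
\[
h(s,s')=-|\gamma(s)-\gamma(s')|,\qquad 0\le s'-s\le1 .
\]
In the open strip it is as smooth as $\gamma$, and $\partial_{12}h=-\sin\varphi\sin\varphi'/|h|<0$, where $\varphi,\varphi'$ are the angles between the chord and the boundary.

A \emph{configuration} is a sequence $x=(x_j)_{j\in\Z}$ with steps $x_{j+1}-x_j\in[0,1]$. It is an \emph{orbit} if its steps are in $(0,1)$ and
\begin{equation}\label{EL}
r_j(x):=-\partial_1h(x_j,x_{j+1})=\partial_2h(x_{j-1},x_j)\qquad\text{for all }j.
\end{equation}
We identify an orbit with the point $(x_0,x_1)$, and let $d$ be the distance given by the maximum norm. The index shift is a lift of $f$. It is $C^1$, and it is $C^2$ if $\partial\Omega$ is $C^3$.

Consider two orbit segments whose steps lie in a fixed compact subset of $(0,1)$. By \eqref{EL} and the mean value theorem, their difference $\Delta$ satisfies
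\[
b_{j-1}\Delta_{j-1}+b_j\Delta_{j+1}=g_j\Delta_j,\qquad b_j\asymp1,\quad |g_j|\le C.
\]
This gives two estimates:
\begin{gather}
|\Delta_{j-1}|+|\Delta_j|\asymp|\Delta_j|+|\Delta_{j+1}|,\label{lip}\\
\Delta_{j\pm1}\le C\Delta_j\quad\text{if $\Delta$ is positive.}\label{harnack}
\end{gather}

\section{Aubry--Mather theory and the length increments}\label{sec3}

A configuration has \emph{type} $(P,Q)$ if $x_{j+Q}=x_j+P$. Its action is then $\A(x)=\sum_{j=0}^{Q-1}h(x_j,x_{j+1})$. The least such action is $A(P,Q)=-\ML(P/Q)$, and we call the configurations attaining it \emph{minimizers}. A configuration is \emph{minimal} if each finite segment minimizes the action with its endpoints fixed. We write $x<y$ if $x_j<y_j$ for all $j$.

Fix $p/q\in(0,1)$ in lowest terms, and integers $p',q'$ with $qp'-pq'=1$. Put
\[
P_n=np+p',\quad Q_n=nq+q',\qquad (Fx)_j=x_{j+q}-p,\quad(\sigma x)_j=x_{j-q'}+p'.
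\]
Thus $F$ is a lift of $f^q$, and $x$ has type $(P_n,Q_n)$ if and only if $F^nx=\sigma x$. Let $\cP$ be the set of minimizers of type $(p,q)$. We use the following standard facts; see \cite{Ba,MF,Si}, and \cite{MM} for the eigenvalues.
\begin{itemize}
\item[(A1)] Minimizers are minimal orbits, and $A(P,Q)=Q\beta(P/Q)$ with $\beta$ convex. The minimizers of type $(mp,mq)$ are the elements of $\cP$. A minimizer and a translate $(x_{j+l}+m)_j$ of it are equal or strictly ordered.
\item[(A2)] The steps of the minimal orbits with rotation number near $p/q$ lie in a compact subset of $(0,1)$. Minimal orbits have no conjugate points: the Hessian of the action of a segment with fixed endpoints is positive definite.
\item[(A3)] The set $\cP$ is closed and totally ordered by $<$. Its elements are fixed points of $F$ with positive real eigenvalues. Each Aubry--Mather periodic orbit corresponds to one $\sigma$-orbit in $\cP$, and to $q$ elements of $\cP$ modulo $a\mapsto a+1$.
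\item[(A4)] Let $a<a'$ be neighbours in $\cP$, and let $\cH$ be the set of minimal orbits asymptotic to $a$ in the past and to $a'$ in the future. Then $\cH\neq\emptyset$, the set $\cH\cup\{a,a'\}$ is compact and totally ordered, and $a<z<Fz<a'$ for $z\in\cH$. These are the orbits of \emph{rotation symbol} $p/q+$.
\end{itemize}
From now on $n$ is large. The constants $c,C>0$ do not depend on $n$ or on the minimizer chosen. Define
\[
E_n=A(P_n,Q_n)-nA(p,q),\qquad \dt_n=E_n-E_{n+1},
\]
\[
G(T)=qT\Big[\beta\Big(\frac pq+\frac1{q^2T}\Big)-\beta\Big(\frac pq\Big)\Big]-\frac1q\beta'_+\Big(\frac pq\Big).
\]
Since $\beta$ is convex, $G$ is convex and nonincreasing, and $G(T)\to0$ as $T\to\infty$. From $P_n/Q_n-p/q=1/(qQ_n)$ we get $E_n=G(Q_n/q)+\text{const}$. Hence $0\le\dt_n\le\dt_{n-1}$, and
\begin{equation}\label{en}
e_n:=E_n-\lim_{l\to\infty}E_l=G\Big(n+\frac{q'}q\Big)=\sum_{l\ge n}\dt_l .
\end{equation}
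Likewise, $\frac{Np}{Nq-1}-\frac pq=\frac p{q(Nq-1)}$ gives $R_N=pG\big(\frac{Nq-1}{pq}\big)$. Therefore
\begin{equation}\label{reduction}
pe_{n+1}\le R_N\le pe_n\qquad\text{for some }n=N/p+O(1).
\end{equation}
If $p=1$ we may take $(p',q')=(0,-1)$, and then $R_N=e_N$.

\section{Comparison with the barrier}\label{sec4}

Peierls' barrier of rotation number $p/q$ is the function
\[
\Pi(s)=\min\{\A(y):\ y\text{ of type }(p,q),\ y_0=s\}-A(p,q).
\]
It is continuous, nonnegative and $1$-periodic, and its zeros are the points $a_0$ with $a\in\cP$. By compactness, a configuration of type $(p,q)$ whose action is close to $A(p,q)$ is close to $\cP$.

Let $x$ be a minimizer of type $(P_n,Q_n)$, and set
\[
w_j=x_{j+q}-p-x_j,\qquad I_j=[x_j,x_j+w_j].
\]
Then $\sum_{j=0}^{Q_n-1}w_j=qP_n-pQ_n=1$, so $Fx>x$ by (A1). Also $F^{Q_n}x=x+1$, and $q$ is prime to $Q_n$. Hence the intervals $I_j$, $0\le j<Q_n$, tile the circle $\R/\Z$.

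\begin{proposition}\label{key}
Let $\partial\Omega$ be $C^2$.
\begin{enumerate}
\item For all $j$ and all $s\in I_j$ we have $w_j^2\asymp\dt_n+\Pi(s)$.
\item If $a\in\cP$ and $a_0\in I_0$, then $d(x,a)\le C\sqrt{\dt_n}$.
\item For every $\rho>0$ there is $\eps>0$ such that $w_0<\eps$ implies $d(x,\cP)<\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Index shifts of $x$ are minimizers, so we may take $j=0$.

\smallskip
\emph{Deleting $q$ vertices.} We prove (3) and the bound $\dt_n+\Pi(s)\le Cw_0^2$. The left side is bounded, so we may assume that $w_0$ is small. By \eqref{harnack}, $w_{-1}\le Cw_0$.

Let $y$ be the configuration of type $(p,q)$ with $y_i=x_i$ for $0\le i<q$. Let $x'$ be the configuration of type $(P_{n-1},Q_{n-1})$ with $x'_i=x_{i+q}-p$ for $0\le i<Q_{n-1}$. Only two chords have changed, and
\begin{align*}
\A(y)+\A(x')-\A(x)&=h(x_{-1}+w_{-1},x_0)+h(x_{-1},x_0+w_0)\\
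&\quad-h(x_{-1},x_0)-h(x_{-1}+w_{-1},x_0+w_0)\le Cw_{-1}w_0 .
\end{align*}
Since $\A(x')\ge A(P_{n-1},Q_{n-1})$, it follows that
\[
\big(\A(y)-A(p,q)\big)+\dt_{n-1}\le Cw_0^2 .
\]
Both terms on the left are nonnegative. So $y$ is close to $\cP$ when $w_0$ is small, which proves (3).

By \eqref{EL}, the derivative of $\A(y)$ with respect to $y_0$ is $O(w_0)$. Moving $y_0$ to $s\in I_0$ therefore changes $\A(y)$ by $O(w_0^2)$. Thus $\Pi(s)+\dt_{n-1}\le Cw_0^2$, and we recall that $\dt_n\le\dt_{n-1}$.

\smallskip
\emph{Inserting $q$ vertices.} We prove (2) and the bound $w_0^2\le C(\dt_n+\Pi(s))$. As $w_0\le1$, we may assume that $\Pi(s)$ is small. Let $y$ attain the minimum defining $\Pi(s)$. It is close to $\cP$, so $y_0,\dots,y_q$ is an orbit segment whose steps stay away from $0$ and $1$.

Since $s\in I_0$, we have $x_0\le y_0$ and $x_q\ge y_q$. So there is $0\le i<q$ with
\[
u:=y_i-x_i\ge0,\qquad v:=x_{i+1}-y_{i+1}\ge0 .
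\]
Let $x'$ be the configuration of type $(P_{n+1},Q_{n+1})$ with period
\[
x_{i+1-Q_n},\ \dots,\ x_i,\ y_{i+1},\ \dots,\ y_{i+q},
\]
the next vertex being $x_{i+1}+p$. The two new steps, $y_{i+1}-x_i$ and $x_{i+1}-y_i$, lie between $y_{i+1}-y_i$ and $x_{i+1}-x_i$. We have
\[
\A(x')-\A(x)-\A(y)=\int_{x_i}^{y_i}\!\!\int_{y_{i+1}}^{x_{i+1}}\partial_{12}h\le0 .
\]
By \eqref{EL} for $x$, the derivatives of $\A(x')$ with respect to the vertices $x_i$ and $x_{i+1}+p$ are
\begin{align*}
\partial_1h(x_i,y_{i+1})-\partial_1h(x_i,x_{i+1})&\ge cv,\\
\partial_2h(y_i,x_{i+1})-\partial_2h(x_i,x_{i+1})&\le-cu .
\end{align*}
The second derivatives are bounded. Moving one of these two vertices by a small multiple of $u+v\le 1$ therefore lowers the action by at least $c(u+v)^2$. Consequently
\[
A(P_{n+1},Q_{n+1})\le A(P_n,Q_n)+A(p,q)+\Pi(s)-c(u+v)^2,
\]
that is, $c(u+v)^2\le\dt_n+\Pi(s)$. By \eqref{lip},
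\[
|x_l-y_l|\le C\sqrt{\dt_n+\Pi(s)}\qquad(0\le l\le q).
\]
Since $w_0=(y_0-x_0)+(x_q-y_q)$, this proves the bound. Taking $y=a$ proves (2).
\end{proof}

\begin{corollary}\label{integral}
For every strictly convex $C^2$ table, $\dt_n>0$ and
\[
n\asymp\int_0^1\frac{ds}{\sqrt{\dt_n+\Pi(s)}} .
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{key}(1) at a zero of $\Pi$ to get $\dt_n>0$. By the same estimate, the integral over each of the $Q_n$ intervals $I_j$ is $\asymp1$.
\end{proof}

\section{Eigenvalues of the Aubry--Mather periodic orbits}\label{sec5}

Write $\chi=\chi_{p/q}$, and let $\chi_a=-\log\lb_a$ be the exponent of $a\in\cP$. Let $x$ be a minimizer of type $(P_n,Q_n)$. For every $a\in\cP$,
\begin{equation}\label{closest}
\min_{l\in\Z}d(F^lx,a)\asymp\sqrt{\dt_n}.
\end{equation}
For the upper bound, apply Proposition \ref{key}(2) to the iterate with $(F^lx)_0\le a_0\le(F^{l+1}x)_0$. For the lower bound, $F$ is Lipschitz and fixes $a$, so
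\[
c\sqrt{\dt_n}\le w_{lq}\le d(F^{l+1}x,F^lx)\le C\,d(F^lx,a).
\]

For small $\rho>0$ let $U_a=\{y:d(y,a)\le\rho\}$. Both coordinates of $F^lx$ increase with $l$. So the integers $l$ with $F^lx\in U_a$ form an interval, which we call the \emph{passage} at $a$. Let $m_a$ be the number of its elements.

\begin{proof}[Proof of the Main Theorem, item (1)]
Positivity of $R_N$ follows from \eqref{en}, \eqref{reduction} and Corollary \ref{integral}. We claim that $\frac1n\log\dt_n\to-\chi$. Given this, $\frac1n\log e_n\to-\chi$ as well: by summation if $\chi>0$, and from $\dt_n\le e_n\le C$ if $\chi=0$. Then \eqref{reduction} gives the result.

\smallskip
\emph{Lower bound.} Fix $\eta>0$ and finitely many Aubry--Mather orbits, with exponents $\chi_1,\dots,\chi_k$. Take $\rho$ so small that the corresponding boxes $U_a$ are disjoint and that, in a suitable norm, $F^{\pm1}$ multiply the distance to $a$ by at most $e^{\chi_a+\eta}$ on $U_a$. This is possible also when $a$ is parabolic. Iterating forwards and backwards from the closest point in \eqref{closest} gives
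\begin{equation}\label{mlow}
m_a\ge\frac{\log(1/\dt_n)}{\chi_a+\eta}-C .
\end{equation}
Recall that $F^{Q_n}x=x+1$. Summing over the $kq$ points $a$ modulo $1$, we get
\[
Q_n\ge q\log(1/\dt_n)\sum_{i=1}^k\frac1{\chi_i+\eta}-C .
\]
Let $n\to\infty$, then $\eta\to0$, and then exhaust the set of orbits. We obtain $\liminf\frac1n\log\dt_n\ge-\chi$. Since $\dt_n$ is bounded, this proves the claim when $\chi=0$.

\smallskip
\emph{Upper bound.} Let $\chi>0$, so that there are finitely many orbits and all are hyperbolic. Since $\sum w_j=1$, Proposition \ref{key}(3) shows that $F^lx\in\bigcup_aU_a$ for all but at most $1/\eps$ values of $l$ modulo $Q_n$. Thus
\begin{equation}\label{count}
Q_n=\sum_{a\bmod1}m_a+O(1).
\end{equation}
Use linear coordinates $(\xi,\zeta)$ centred at $a$ in which $DF=\operatorname{diag}(\lb_a^{-1},\lb_a)$, with the maximum norm. Let $0<\eta<\chi_a$, and take $\rho$ small. At points of $U_a$, the map $F$ preserves the cone $|\xi|\ge|\zeta|$ and multiplies the norm there by at least $e^{\chi_a-\eta}$. The map $F^{-1}$ does the same on the cone $|\zeta|\ge|\xi|$. The middle point of the passage lies in one of these cones, so its distance to $a$ is at most $Ce^{-(\chi_a-\eta)m_a/2}$. By \eqref{closest},
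\begin{equation}\label{mup}
m_a\le\frac{\log(1/\dt_n)}{\chi_a-\eta}+C .
\end{equation}
Inserting this in \eqref{count} and letting $\eta\to0$ gives $\limsup\frac1n\log\dt_n\le-\chi$.
\end{proof}

\begin{remark}
The same proof gives $\frac1T\log G(T)\to-\chi$. Together with the symmetry $\beta(1-\omega)=\beta(\omega)$, this says that
\[
\lim_{\omega\to\frac pq\pm}q^2\Big|\omega-\frac pq\Big|\log\Big[\beta(\omega)-\beta\Big(\frac pq\Big)-\beta'_\pm\Big(\frac pq\Big)\Big(\omega-\frac pq\Big)\Big]=-\chi_{p/q}.
\]
\end{remark}

\begin{proof}[Proof of the estimate in item (2)]
By a theorem of Hartman \cite{Ha}, a $C^2$ diffeomorphism of the plane is $C^1$-conjugate to its linear part near a hyperbolic fixed point. In such coordinates, \eqref{mlow} and \eqref{mup} hold with $\eta=0$. With \eqref{count} and \eqref{en}, this gives
\begin{equation}\label{sharp}
\lb_a^{m_a}\asymp\dt_n\asymp e_n\asymp e^{-n\chi}\qquad(a\in\cP).
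\end{equation}
Now use \eqref{reduction}. The convergence statement in item (2) is proved in Section \ref{sec6}.
\end{proof}

\begin{proof}[Proof of item (3)]
Let $a\in\cP$. For $s$ near $a_0$, the configurations attaining $\Pi(s)$ are near $a$. By (A2) and the implicit function theorem, $\Pi$ is analytic near $a_0$. So either $\Pi\equiv0$, or $\Pi$ has finitely many zeros modulo $1$, each of finite even order.

If $\Pi\equiv0$, Corollary \ref{integral} gives $\dt_n\asymp n^{-2}$, and so $e_n\asymp n^{-1}$. Otherwise, let $2m$ be the largest order of a zero. If $m=1$, then $n\asymp\log(1/\dt_n)$, which contradicts $\chi=0$ by item (1). If $m\ge2$, then $n\asymp\dt_n^{1/(2m)-1/2}$. Hence $\dt_n\asymp n^{-2m/(m-1)}$ and $e_n\asymp n^{-(m+1)/(m-1)}$. We conclude by \eqref{reduction}.
\end{proof}

\section{The leading term}\label{sec6}

In this section $\partial\Omega$ is $C^3$ and $\chi>0$. Enumerate $\cP=\{a^i\}_{i\in\Z}$ in increasing order. Then $\sigma a^i=a^{i+k}$, where $k$ is the number of Aubry--Mather orbits. Write $\lb_i=e^{-\chi_i}$ for the eigenvalue of $a^i$, and let $\cH_i$ be the set in (A4) for the pair $a^i<a^{i+1}$.

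Let $a\in\cP$ have eigenvalue $\lb$. For $u$ on the stable manifold of $a$ and $v$ on its unstable manifold, put
\[
U=\lim_{l\to\infty}\lb^{-l}(a-F^lu),\qquad V=\lim_{l\to\infty}\lb^{-l}(F^{-l}v-a),
\]
\[
W(u,v)=-\partial_{12}h(a_j,a_{j+1})\,(U_jV_{j+1}-U_{j+1}V_j).
\]
The limits exist by linearization, and are nonzero if $u,v\ne a$. They solve the linearized equation \eqref{EL} along $a$, so the Wronskian $W$ does not depend on $j$. Also
\begin{equation}\label{scaling}
W(Fu,v)=W(u,F^{-1}v)=\lb W(u,v).
\end{equation}
We have $U_{j+q}=\lb U_j$ and $V_{j+q}=\lb^{-1}V_j$. Since there are no conjugate points, nonzero $U$ and $V$ have no vanishing entry. If $u<a<v$, they are positive and $V_j/U_j\to\infty$, so $W(u,v)>0$.

A \emph{chain of order $n$} is a sequence $z^i\in\cH_i$, $i\in\Z$, with $z^{i+k}=F^{-n}\sigma z^i$. Its \emph{cost} is $\sum_{i=1}^kW(z^{i-1},z^i)$. Let $\cW_n$ be the least cost.

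To see that it is attained, choose compact sets $\cH_i^0\subset\cH_i$ meeting every $F$-orbit, with $\cH^0_{i+k}=\sigma\cH_i^0$. By (A4), a set $\{z\in\cH_i:z^*\le z\le Fz^*\}$ will do. Monotonicity gives an integer $L>|q'|$ such that, for $l\ge L$ and $0\le i\le k$, the sets $F^l\cH_i^0$ and $F^{-l}\cH_i^0$ lie in the interiors of $U_{a^{i+1}}$ and $U_{a^i}$ respectively. A chain can be written as $z^i=F^{-l_i}\hat z^i$, with $\hat z^i\in\cH^0_i$, $\hat z^k=\sigma\hat z^0$ and $l_k=l_0+n$. Then
\begin{equation}\label{cost}
W(z^{i-1},z^i)=\lb_i^{l_i-l_{i-1}}W(\hat z^{i-1},\hat z^i),\qquad W(\hat z^{i-1},\hat z^i)\asymp1 .
\end{equation}
So the least cost is attained, and $\cW_n\to0$.

\begin{theorem}\label{leading}
We have $e_n=(1+o(1))\,\cW_n$. Moreover, for every minimizer $x$ of type $(P_n,Q_n)$ there is a chain $z^i=F^{-l_i}\hat z^i$ of order $n$ and cost $(1+o(1))\cW_n$ such that $d(F^{l_i}x,\hat z^i)=o(1)$ for $0\le i\le k$.
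\end{theorem}

We first compute the action of one passage. We abbreviate $h_j(x)=h(x_j,x_{j+1})$.

\begin{lemma}\label{passage}
Each $a\in\cP$ has a neighbourhood $\cU$ with the following property. For $s,s'$ close to $a_0$ and $m$ large, there is exactly one orbit $x$ with $x_0=s$, $(F^mx)_0=s'$ and $F^lx\in\cU$ for $0\le l\le m$. Let $u$ and $F^mv$ be the points of the local stable and unstable manifolds with $u_0=s$ and $(F^mv)_0=s'$. Then, uniformly in $s$ and $s'$,
\begin{multline*}
\sum_{0\le j<mq}\big(h_j(x)-h_j(a)\big)=\sum_{j\ge0}\big(h_j(u)-h_j(a)\big)+\sum_{j<mq}\big(h_j(v)-h_j(a)\big)\\
+W(u,v)+o(\lb^m).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\Phi$ be a $C^1$ chart with $\Phi(0)=a$ and $F\Phi(\xi,\zeta)=\Phi(\xi/\lb,\lb\zeta)$, and let $\cU$ be the image of a small square centred at $0$. The orbits that stay in $\cU$ for $0\le l\le m$ are the points $x=\Phi(\lb^m\xi,\zeta)$, with $(\xi,\zeta)$ in the square. Writing $\Phi_0$ for the first component of $\Phi$, we must solve
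\[
\big(\Phi_0(\lb^m\xi,\zeta),\ \Phi_0(\xi,\lb^m\zeta)\big)=(s,s').
\]
As $m\to\infty$, the left side converges in $C^1$ to $(\Phi_0(0,\zeta),\Phi_0(\xi,0))$, and the difference is $O(\lb^m)$ in $C^0$. The limit is a diffeomorphism because $U_0,V_0\neq0$. So there is a unique solution. It is $O(\lb^m)$-close to the pair $(\xi_*,\zeta_*)$ defined by $u=\Phi(0,\zeta_*)$ and $F^mv=\Phi(\xi_*,0)$. Hence
\[
d(F^lx,F^lu)\le C\lb^{m-l},\qquad d(F^lx,F^lv)\le C\lb^l\qquad(0\le l\le m).
\]
For $l=\lfloor m/2\rfloor$, differentiability of $\Phi$ gives
\begin{equation}\label{parallelogram}
F^lx-a=(F^lu-a)+(F^lv-a)+o(\lb^{m/2}).
\end{equation}

For two orbits $y,y'$, let $T_j(y,y')=\frac12(r_j(y)+r_j(y'))(y_j-y_j')$. Since $h$ is $C^3$, the trapezoid rule and \eqref{EL} give
\[
h_j(y)-h_j(y')=T_{j+1}(y,y')-T_j(y,y')+O\big(|y_j-y'_j|^3+|y_{j+1}-y'_{j+1}|^3\big).
\]
Let $J=q\lfloor m/2\rfloor$. The left side in the lemma, minus the two sums on the right, equals
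\begin{multline*}
\sum_{0\le j<J}\big(h_j(x)-h_j(u)\big)+\sum_{J\le j<mq}\big(h_j(x)-h_j(v)\big)\\
-\sum_{j\ge J}\big(h_j(u)-h_j(a)\big)-\sum_{j<J}\big(h_j(v)-h_j(a)\big).
\end{multline*}
These sums telescope, and the terms at $0$, $mq$ and $\pm\infty$ vanish. The cubic errors are dominated by geometric series. What remains is
\[
T_J(x,u)+T_J(u,a)+T_J(a,v)+T_J(v,x)+O(\lb^{3m/2}).
\]
This is the signed area of the quadrilateral with vertices $x,u,a,v$ in the $(x_J,r_J)$-plane. By \eqref{parallelogram} it equals
\[
\big(r_J(u)-r_J(a)\big)(v_J-a_J)-\big(r_J(v)-r_J(a)\big)(u_J-a_J)+o(\lb^m).
\]
Linearizing $r_J(y)=-\partial_1h(y_J,y_{J+1})$ at $a$, we find $W(u,v)+o(\lb^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leading}]
We take the boxes $U_a$ small enough for Lemma \ref{passage} to apply in them.

\smallskip
\emph{Opening the passages.} Define $H^i$ by $H^i(0)=0$ and $H^i(j+1)-H^i(j)=h_j(a^i)$. For a configuration $z$ exponentially asymptotic to $a^i$ in the past and to $a^{i+1}$ in the future, let
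\[
\cS_i(z)=\lim_{J\to\infty}\Big[\sum_{-J\le j<J}h_j(z)-H^{i+1}(J)+H^i(-J)\Big].
\]
Every $z\in\cH_i$ minimizes $\cS_i$. Indeed, a competitor can be made to agree with $z$ at $j=\pm J$ at a cost tending to $0$. Call the minimum $S_i$.

Let $x$ be a configuration of type $(P_n,Q_n)$. Suppose that there are times $j_i<j'_i<j_{i+1}$, with $j_{i+k}=j_i+Q_n$ and $j'_{i+k}=j'_i+Q_n$, such that the following holds for $1\le i\le k$: the times $j_i$ and $j_i'=j_i+m_iq$ are multiples of $q$, and on $[j_i,j_i']$ the configuration $x$ is a passage at $a^i$ as in Lemma \ref{passage}. Let $u^i,v^i$ be the associated stable and unstable orbits, with $u^i_{j_i}=x_{j_i}$ and $v^i_{j_i'}=x_{j_i'}$, and put $u^{k+1}=F^{-n}\sigma u^1$. Let $\tilde z^i$ follow $v^i$ until time $j_i'$, then $x$, and then $u^{i+1}$ from time $j_{i+1}$ on. Then
\begin{multline*}
\cS_i(\tilde z^i)=\sum_{j<j_i'}\big(h_j(v^i)-h_j(a^i)\big)+\sum_{j_i'\le j<j_{i+1}}h_j(x)\\
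+\sum_{j\ge j_{i+1}}\big(h_j(u^{i+1})-h_j(a^{i+1})\big)+H^i(j_i')-H^{i+1}(j_{i+1}).
\end{multline*}
Sum over $1\le i\le k$ and apply Lemma \ref{passage} to each passage. The terms $H^i$ telescope to $H^{k+1}(j_1+Q_n)-H^1(j_1)=nA(p,q)-H^1(-q')$. We obtain
\begin{equation}\label{opening}
\A(x)-nA(p,q)=-H^1(-q')+\sum_{i=1}^k\Big[\cS_i(\tilde z^i)+W(u^i,v^i)+o(\lb_i^{m_i})\Big].
\end{equation}
Set $E_*=-H^1(-q')+\sum_{i=1}^kS_i$.

\smallskip
\emph{Upper bound.} Take a chain of least cost. By \eqref{cost}, $l_i-l_{i-1}\to\infty$. For $1\le i\le k$ put $j_i=(l_{i-1}+L)q$ and $j'_i=(l_i-L)q$. Let $x$ be the configuration of type $(P_n,Q_n)$ which follows $z^i$ on $[j_i',j_{i+1}]$ and is given by Lemma \ref{passage} on $[j_i,j_i']$. Then $u^i=z^{i-1}$ and $v^i=\tilde z^i=z^i$. By \eqref{cost} and \eqref{opening},
\[
E_n\le E_*+(1+o(1))\cW_n .
\]

\emph{Lower bound.} Let $x$ be a minimizer, with its passages at $a^1,\dots,a^k$ from Section \ref{sec5}. They occur in this order. By \eqref{sharp}, $m_i\to\infty$ and $\sum_{i=1}^k m_i=n+O(1)$. By the argument for \eqref{count}, the lengths $j_{i+1}-j_i'$ are bounded for $i<k$, and hence also for $i=k$. Shortening the passages by a bounded amount, we may assume that these lengths are positive.

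Any sequence of minimizers with $n\to\infty$ has a subsequence along which these lengths are constant and each $F^{j_i'/q}x$, $1\le i\le k$, converges. The limit is minimal. It stays near $a^i$ in the whole past, and near $a^{i+1}$ from some time on, so it belongs to $\cH_i$. Let $z^i$ be its image under $F^{-j_i'/q}$, and extend $z^1,\dots,z^k$ to a chain of order $n$.

At the times $j_i$ and $j_i'$, the orbits $u^i$ and $v^i$ are $o(1)$-close to $z^{i-1}$ and $z^i$ respectively. By \eqref{scaling} and continuity,
\[
W(u^i,v^i)=(1+o(1))W(z^{i-1},z^i)\asymp\lb_i^{m_i}.
\]
Since $\cS_i(\tilde z^i)\ge S_i$, formula \eqref{opening} gives
\[
E_n\ge E_*+(1+o(1))\sum_{i=1}^kW(z^{i-1},z^i)\ge E_*+(1+o(1))\cW_n .
\]
The two bounds show that $E_*=\lim E_n$. Both assertions follow along the subsequence, and hence in general.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
If $k=1$, then $\cW_n=\lb_1^n\min_{z\in\cH_0}W(z,\sigma z)$ by \eqref{scaling}, and the minimum is positive. If $p=1$, then $R_N=e_N$, so $\lb_1^{-N}R_N$ converges to this minimum.
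\end{proof}

In particular, for $p=1$ the ``even'' and ``odd'' constants of \cite{HKS} coincide, and they never vanish.

\section{Separating the eigenvalues}\label{sec7}

We prove Theorem \ref{separation}. Condition (U) says that each $\cH_i$ is a single $F$-orbit, so we take $\cH_i^0=\{\hat z^i\}$. With $\kappa_i=W(\hat z^{i-1},\hat z^i)$ and $n_i=l_i-l_{i-1}$, formula \eqref{cost} becomes
\begin{equation}\label{allocation}
\cW_n=\min\Big\{\sum_{i=1}^k\kappa_i\lb_i^{n_i}:\ n_1+\dots+n_k=n\Big\}.
\end{equation}
For large $n$ the optimal $n_i$ are positive. Raising $n_i$ from $m$ to $m+1$ saves
\[
\kappa_i(1-\lb_i)\lb_i^m=e^{-(\alpha_i+m\chi_i)},\qquad \alpha_i:=-\log\big(\kappa_i(1-\lb_i)\big),
\]
and this saving decreases with $m$. So the optimum collects the $n$ largest savings. Let $t_0\le t_1\le\cdots$ enumerate, with multiplicity, the numbers $\alpha_i+m\chi_i$ with $1\le i\le k$ and $m\geq0$. Then $\cW_n-\cW_{n+1}=e^{-t_n}$. Since $\dt_n\asymp e_n$, Theorem \ref{leading} gives
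\begin{equation}\label{progressions}
-\log\dt_n=t_n+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{separation}(1)]
Among the first $M$ numbers $t_n$, the $i$-th progression has proportion $\chi/\chi_i+o(1)$. By \eqref{progressions}, for $\nu>0$,
\[
\phi(\nu):=\frac1\chi\lim_{M\to\infty}\frac1M\sum_{n\le M}e^{-2\pi\mathrm i\nu\log\dt_n}=\sum_{i:\ \nu\chi_i\in\Z}\frac{e^{2\pi\mathrm i\nu\alpha_i}}{\chi_i}.
\]
The function $\phi$ is determined by $\ML$. Let $\chi_i$ be the largest exponent. As the exponents are distinct, $1/\chi_i$ is the least $\nu>0$ with $\phi(\nu)\neq0$, and $\phi(1/\chi_i)$ gives $\alpha_i$ modulo $\chi_i$. We can therefore subtract the contribution of the index $i$ from $\phi$, and repeat until nothing is left.
\end{proof}

The last step is the classical argument of Mirsky--Newman and Davenport--Rado on exact covering systems.

\begin{proof}[Proof of Theorem \ref{separation}(2)]
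By the Main Theorem, it suffices to show that
\begin{equation}\label{kformula}
\limsup_{n\to\infty}\frac{\chi_{P_n/Q_n}}{n}=k\chi .
\end{equation}
Let $x$ be a minimizer of type $(P_n,Q_n)$, with the chain given by Theorem \ref{leading}. By \eqref{sharp}, $\chi_in_i=n\chi+O(1)$ for each $i$.

The point $F^{l_0+L}x$ is fixed by $\sigma^{-1}F^n$, which is a lift of $f^{Q_n}$. In the linearizing charts at $a^1,\dots,a^k$, the derivative of this map is a product of $k$ factors
\begin{equation}\label{factors}
(M_i+o(1))\operatorname{diag}\big(\lb_i^{2L-n_i},\lb_i^{n_i-2L}\big).
\end{equation}
Here $M_i$ is the derivative at $F^{-L}\hat z^i$ of the transition $F^{2L}$, composed with $\sigma^{-1}$ if $i=k$. Transversality says that the upper left entry of $M_i$ is nonzero. So the trace of the product has modulus $\asymp\prod_i\lb_i^{-n_i}$, and its determinant is bounded. Every minimizer therefore has exponent $kn\chi+O(1)$. By \eqref{chi}, $\chi_{P_n/Q_n}\le kn\chi+O(1)$, with equality if the Aubry--Mather orbit of rotation number $P_n/Q_n$ is unique.

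It remains to prove this uniqueness for infinitely many $n$. Since $t_n/n\to\chi$, there are infinitely many $n$ with $t_n-t_{n-1}\ge\chi/2$. For these $n$ the optimum in \eqref{allocation} is unique, and any other choice of $(n_i)$ costs more by at least $e^{-t_{n-1}}-e^{-t_n}\ge c\cW_n$. So for large such $n$, all minimizers have the same $(n_i)$.

Take two minimizers, and apply powers of $F$ so that both have $l_0=0$. Their $l_i$-th iterates are $o(1)$-close to $\hat z^i$. By the mean value theorem, their difference in the first chart is a fixed vector of a product of the form \eqref{factors}. This product has large trace and bounded determinant, so $1$ is not an eigenvalue. The two minimizers coincide, and \eqref{kformula} follows.
\end{proof}

\section{Twist maps with the same $\beta$-function}\label{sec8}

\begin{proof}[Proof of Theorem \ref{optimal}(1)]
We use the classical fact that the period function of a potential depends only on the distribution of its values. Given $\chi_1,\dots,\chi_k>0$, let $S=\sum1/\chi_i$, and consider the Fej\'er kernel
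\[
K(\theta)=\Big(\frac{\sin\theta}{k\sin(\theta/k)}\Big)^2=\frac1k\sum_{|l|<k}\Big(1-\frac{|l|}k\Big)e^{2\mathrm il\theta/k}.
\]
It is nonnegative and $k\pi$-periodic. It satisfies $K(0)=1$, $K(i\pi)=0$ for $0<i<k$, and $\sum_{i=1}^kK(\theta-i\pi)=1$. So $\mu(\theta)=\sum_{i=1}^k\chi_i^{-1}K(\theta-i\pi)$ is analytic and positive, with
\[
\mu(i\pi)=1/\chi_i,\qquad\sum_{i=1}^k\mu(\theta+i\pi)=S .
\]
Define an analytic coordinate $x$ and a potential $V$ by
\[
x=\frac1{q\pi S}\int_0^\theta\mu,\qquad V(x)=\frac{\sin^2\theta}{2(q\pi S)^2}.
\]
The function $V$ has period $1/q$. It has $k$ zeros in each period, at which $V''=\chi_1^2,\dots,\chi_k^2$. For every continuous function $\psi$,
\begin{equation}\label{equi}
\int_0^1\psi(V(x))\,dx=\frac1\pi\int_0^\pi\psi\Big(\frac{\sin^2\theta}{2(q\pi S)^2}\Big)d\theta .
\end{equation}

Consider the Lagrangian $\frac12\dot x^2+V(x)$. Its $\alpha$-function vanishes for $|c|\le\int_0^1\sqrt{2V}\,dx$, and is otherwise given by $|c|=\int_0^1\sqrt{2(\alpha(c)+V)}\,dx$. By \eqref{equi}, the convex conjugate $\beta_V$ of $\alpha$ depends only on $qS$.

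Let $f$ be the time-$t$ map of the flow, with $t=\tau/q$, followed by the translation by $p/q$. For small $\tau$ it is an analytic exact twist map. The translation commutes with the flow, so the $\beta$-function of $f$ is $t\beta_V((\omega-p/q)/t)$. This is the same function for both lists.

Minimizers of type $(p,q)$ correspond to closed curves of period $\tau$ and least action, that is, to the zeros of $V$. They form $k$ orbits of $f$, with exponents $\tau\sqrt{V''}=\tau\chi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(2)]
Let $h$ be the generating function of $g$, and put
\[
\tilde h(x,x')=\tfrac12\min_y\big[h(2x,y)+h(y,2x')\big].
\]
The bracket is strictly convex in $y$. So $\tilde h$ is smooth, and $\partial_{12}\tilde h=-2/(2+V''(y))<0$ at the minimum point $y$. It generates a twist map $f$, which is $g^2$ on the double cover of the cylinder, up to scaling.

By (A1), the least actions satisfy $\tilde A(P,Q)=\frac12A(2P,2Q)=A(P,Q)$. Thus $f$ and $g$ have the same $\beta$-function. The minimizers of type $(p,q)$ for $f$ are the sequences $x_j=a_{2j}/2$ with $a\in\cP$. Two of them define the same orbit of $f$ exactly when the corresponding elements of $\cP$ differ by a power of $\sigma^2$. So each Aubry--Mather orbit of $g$ splits into two. Since $f^q$ corresponds to $g^{2q}$, the eigenvalues are squared.
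\end{proof}

\begin{remark}
The last construction preserves hyperbolicity and transversality, and it doubles the number of heteroclinic orbits in each gap. So for twist maps, the bound on the number of heteroclinic orbits in (U) cannot be dropped from Theorem \ref{separation}(2). By Theorem \ref{optimal}(1), it cannot be dropped from Theorem \ref{separation}(1) either.
\end{remark}

\end{document}
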